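\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{clm}[thm]{Claim}
\newenvironment{clmproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\newcommand{\defin}[1]{\emph{#1}}
\let\le\leqslant
\let\ge\geqslant

\title{\MakeUppercase{Optimal bounds for excluding a rooted path or a rooted cycle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if $S$ is a set of vertices of a graph $G$, and $G$ has no model of the $\ell$-vertex path in which every branch set meets $S$, then the $S$-focused treedepth of $G$ is at most $\ell-1$.
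This is optimal for every $\ell$, and it halves the bound $2\ell-2$ of Claus, Hodor, Joret, and Morin (2026).
When $G$ is $2$-connected, we obtain the same bound by excluding only such models of the $\ell$-vertex cycle.
This extends to the focused setting the theorem of Bria\'nski et al.\ (2023) on treedepth and circumference.
We also show that for connected $G$ with $|S|\ge\ell$ the optimal bound for paths is $\ell-2$, and we give an exact formula for focused treedepth in terms of ordinary elimination forests.
\end{abstract}

\section{Introduction}

A graph that does not contain the $\ell$-vertex path $P_\ell$ has treedepth at most $\ell-1$, as a depth-first search shows~\cite[Chapter~6]{sparsity}.
For $2$-connected graphs, Bria\'nski, Joret, Majewski, Micek, Seweryn, and Sharma~\cite{circumference} reach the same conclusion by excluding only the $\ell$-vertex cycle $C_\ell$ as a minor.

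In their work on layered decompositions, Hodor, La, Micek, and Rambaud~\cite{HLMR} study such statements relative to a prescribed set $S$ of vertices of a graph $G$.
Only the \emph{$S$-rooted} models of a graph are excluded, that is, the models in which every branch set meets $S$.
Treedepth is replaced by the \emph{$S$-focused treedepth} $\td(G,S)$, for which the elimination of vertices stops in a component once it has no vertex of $S$.
This parameter is also known as torso treedepth; see the survey of Dumas, Hodor, Mazur, Micek, Rambaud, and Stamoulis~\cite{invitation}.
Section~\ref{sec:definitions} contains the formal definitions.

Hodor et al.~\cite{HLMR} prove that $\td(G,S)\le\binom{\ell}{2}$ whenever $G$ has no $S$-rooted model of $P_\ell$.
Claus, Hodor, Joret, and Morin~\cite[Theorem~3]{CHJM} lower this to $2\ell-2$, which to our knowledge is the best bound so far.
We show that the bound from the case $S=V(G)$ holds for every $S$.

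\begin{thm}\label{thm:path}
Let $\ell\ge1$ be an integer, let $G$ be a graph, and let $S\subseteq V(G)$.
If $G$ has no $S$-rooted model of $P_\ell$, then $\td(G,S)\le\ell-1$.
\end{thm}

In $2$-connected graphs, a weaker hypothesis suffices.
The case $S=V(G)$ of the next theorem is the bound of Bria\'nski et al.~\cite{circumference}.

\begin{thm}\label{thm:cycle}
Let $\ell\ge3$ be an integer, let $G$ be a $2$-connected graph, and let $S\subseteq V(G)$.
If $G$ has no $S$-rooted model of $C_\ell$, then $\td(G,S)\le\ell-1$.
\end{thm}

From Theorem~\ref{thm:cycle} we deduce that a connected graph can attain the bound in Theorem~\ref{thm:path} only when $|S|=\ell-1$.

\begin{thm}\label{thm:connected}
Let $\ell\ge1$ be an integer, let $G$ be a connected graph, and let $S\subseteq V(G)$ with $|S|\ge\ell$.
If $G$ has no $S$-rooted model of $P_\ell$, then $\td(G,S)\le\ell-2$.
\end{thm}

All three bounds are optimal; see Section~\ref{sec:lower-bounds}.

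Like Claus et al.~\cite{CHJM}, we look for a path that is joined to $S$ by many disjoint paths.
Their induction applies Menger's theorem at each branching of a DFS tree.
It deletes both the separator and the endpoints of the disjoint paths, which causes the factor of $2$.
We choose the whole path first and take a single minimum separator between this path and $S$.
We then build the elimination forest from the bottom up, charging each vertex of the separator once.

The same argument determines focused treedepth exactly.
Let $\lambda_G(W,S)$ denote the maximum number of pairwise vertex-disjoint $W$--$S$ paths in $G$.

\begin{thm}\label{thm:formula}
For every non-null graph $G$ and every $S\subseteq V(G)$,
\[
\td(G,S)=\min_F\,\max_R\,\lambda_G(V(R),S),
\]
where $F$ ranges over the elimination forests of $G$ and $R$ ranges over the root-to-leaf paths of $F$.
\end{thm}

We do not settle the corresponding question for focused pathwidth.
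If $G$ has no $S$-rooted model of a given $\ell$-vertex forest, then $\pw(G,S)\le2\ell-2$~\cite{HLMR}, and we do not know whether $\ell-2$ is the correct bound for all forests.

\subsection{Consequences}

Claus et al.~\cite[Theorem~2]{CHJM} prove that graphs excluding an apex-linear forest $H$ on at least three vertices as a minor have layered treedepth at most $|V(H)|-2$, which is optimal.
Their bound on focused treedepth yields only $2|V(H)|-4$, so they give a separate argument.
With Theorem~\ref{thm:path}, the reduction of Hodor et al.~\cite{HLMR}, as stated at the start of~\cite[Section~5]{CHJM}, yields $|V(H)|-2$ directly.
Thus Theorem~\ref{thm:path} implies both of these results of~\cite{CHJM}.

Theorem~\ref{thm:path} also applies when a fan is excluded only as a topological minor.
The \defin{fan} $H_\ell$ consists of $P_\ell$ and a new vertex adjacent to all vertices of $P_\ell$.
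The link between subdivided fans and the treedepth of neighbourhoods appears in the work of Jacob, Lochet, and Paul~\cite{JLP}.
We obtain the following bound.

\begin{cor}\label{cor:radius}
Let $\ell\ge2$ and $r\ge1$ be integers.
If $G$ is a connected graph of radius at most $r$ that contains no subdivision of $H_\ell$, then $\td(G)\le\sum_{i=0}^{r}(\ell-1)^i$.
\end{cor}

For each fixed $r$, this is tight up to a factor $1+o(1)$ as $\ell\to\infty$; see Lemma~\ref{lem:lb}.

For the $S$-focused treewidth $\tw(G,S)$, Theorem~\ref{thm:cycle} gives an optimal bound with no connectivity assumption.

\begin{cor}\label{cor:tw}
Let $\ell\ge3$ be an integer, let $G$ be a graph, and let $S\subseteq V(G)$.
If $G$ has no $S$-rooted model of $C_\ell$, then $\tw(G,S)\le\ell-2$.
\end{cor}

The case $S=V(G)$ is due to Birmel\'e~\cite{birmele}, and the case $\ell=3$ is due to Dumas et al.~\cite{invitation}.

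After the definitions in Section~\ref{sec:definitions}, we derive the two corollaries in Section~\ref{sec:corollaries}.
Section~\ref{sec:td} contains the main lemma and the proof of Theorem~\ref{thm:formula}.
Theorems~\ref{thm:path}, \ref{thm:cycle}, and~\ref{thm:connected} are proved in Sections~\ref{sec:path}, \ref{sec:cycle}, and~\ref{sec:connected}, respectively.
Section~\ref{sec:lower-bounds} gives the matching examples.

\section{Definitions}\label{sec:definitions}

Graphs are finite and simple, and connected graphs are non-null.
For a set or subgraph $X$ of a graph $G$, we write $N_G(X)$ for the set of vertices outside $X$ with a neighbour in $X$.
A graph is \defin{$2$-connected} if it is connected, has at least three vertices, and has no cutvertex.
A \defin{block} is a maximal connected subgraph that has no cutvertex of its own.

We regard a path as a sequence of vertices.
An \defin{$A$--$B$ path} is a path that meets $A$ exactly in its first vertex and meets $B$ exactly in its last vertex; it may consist of one vertex.
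Every path that starts in $A$ and ends in $B$ contains an $A$--$B$ path.
By Menger's theorem, $\lambda_G(A,B)$ is the minimum size of a set of vertices that meets every path of $G$ with one endpoint in $A$ and the other in $B$.

A \defin{model} of a graph $H$ in $G$ assigns to the vertices of $H$ pairwise disjoint connected subgraphs of $G$, called \defin{branch sets}, so that the branch sets of adjacent vertices are joined by an edge of $G$.
It is \defin{$S$-rooted} if all branch sets meet $S$.

\begin{obs}\label{obs:model}
Let $P$ be a path in $G$ with $\lambda_G(V(P),S)\ge\ell\ge1$.
Then $G$ has an $S$-rooted model of $P_\ell$ in which the first branch set contains the first vertex of $P$ and the last branch set contains the last vertex of $P$.
\end{obs}

\begin{proof}
Take $\ell$ disjoint $V(P)$--$S$ paths.
Cut $P$ into $\ell$ consecutive subpaths, each containing the first vertex of exactly one of these paths, and add that path to the subpath.
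\end{proof}

\subsection{Focused treedepth}

For a graph $G$ and a set $S$, define
\[
\td(G,S):=
\begin{cases}
0&\text{if $S\cap V(G)=\emptyset$,}\\
1+\min_{v\in V(G)}\td(G-v,S)&\text{if $S\cap V(G)\ne\emptyset$ and $G$ is connected,}\\
\max\{\td(C,S): C\text{ is a component of }G\}&\text{otherwise.}
\end{cases}
\]
Here and elsewhere, elements of $S$ outside the graph under consideration are ignored.
The \defin{treedepth} of $G$ is $\td(G):=\td(G,V(G))$.
The following facts follow from the definition by induction on $|V(G)|$, and we often use them without reference.

\begin{obs}\label{obs:basic}
For every graph $G$ and all $S,S',Z\subseteq V(G)$,
\begin{enumerate}[nosep,label=\rm(\roman*)]
\item $\td(G',S')\le\td(G,S)$ if $G'$ is a subgraph of $G$ and $S'\subseteq S$;
\item $\td(G,S)\le|Z|+\td(G-Z,S)$, and in particular $\td(G,S)\le|S|$;
\item $\td(G,S\cup S')\le\td(G,S)+\td(G,S')$.
\end{enumerate}
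\end{obs}

An \defin{elimination forest} of $G$ is a rooted forest on $V(G)$ in which the endpoints of each edge of $G$ lie on a common root-to-leaf path.
Its \defin{vertex-height} is the largest number of vertices on such a path.
An \defin{elimination forest of $(G,S)$} is an elimination forest $F$ of an induced subgraph of $G$ containing $S$ such that, for each component $C$ of $G-V(F)$, the set $N_G(C)$ is empty or lies on one root-to-leaf path of $F$.
The minimum vertex-height of such a forest equals $\td(G,S)$~\cite[Section~5]{HLMR}.

Such a forest $F$ can be \defin{completed} to an elimination forest of $G$.
For each component $C$ of $G-V(F)$, take an elimination forest of $C$ and attach it below the leaf of a root-to-leaf path of $F$ containing $N_G(C)$.
If $N_G(C)=\emptyset$, add it as a new tree instead.

\subsection{Focused treewidth}

A \defin{tree decomposition} of a graph $J$ assigns subsets of $V(J)$, called \defin{bags}, to the nodes of a tree so that each edge of $J$ lies in a bag and, for each vertex of $J$, the nodes whose bags contain it form a non-empty subtree.
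Its \defin{width} is the largest size of a bag minus $1$.
A \defin{tree decomposition of $(G,S)$} is a tree decomposition of an induced subgraph $J$ of $G$ containing $S$ such that $N_G(C)$ lies in a bag for each component $C$ of $G-V(J)$.
The minimum width of such a decomposition is $\tw(G,S)$.

We have $\tw(G,S)\le\td(G,S)-1$.
Indeed, given an elimination forest of $(G,S)$, give each vertex the bag formed by itself and its ancestors, and join all roots to a new node with an empty bag.

\section{Subdivided fans and focused treewidth}\label{sec:corollaries}

Our proofs give the following stronger forms of Theorems~\ref{thm:path} and~\ref{thm:cycle}, in which endpoints are prescribed.

\begin{thm}\label{thm:path-stronger}
Let $G$ be a connected graph, let $S\subseteq V(G)$, and let $a\in V(G)$.
Then $G$ has a path $P$ starting at $a$ with $\lambda_G(V(P),S)\ge\td(G,S)$.
\end{thm}

\begin{thm}\label{thm:cycle-stronger}
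Let $G$ be a $2$-connected graph, let $S\subseteq V(G)$, and let $a,b\in V(G)$ be distinct.
Then $G$ has a path $P$ from $a$ to $b$ with $\lambda_G(V(P),S)\ge\td(G,S)$.
\end{thm}

Theorem~\ref{thm:path} follows by applying Theorem~\ref{thm:path-stronger} and Observation~\ref{obs:model} to each component.
For Theorem~\ref{thm:cycle}, suppose that $\td(G,S)\ge\ell\ge3$, and apply Theorem~\ref{thm:cycle-stronger} to an edge $ab$.
This edge joins the first and last branch sets of the model from Observation~\ref{obs:model}, which is therefore an $S$-rooted model of $C_\ell$.

\begin{proof}[Proof of Corollary~\ref{cor:radius}]
Let $d:=\ell-1$.
For $x\in V(G)$, a path in $G-x$ with $\ell$ disjoint paths to $N_G(x)$ would give a subdivision of $H_\ell$.
Hence $\td(G-x,N_G(x))\le d$ by Theorem~\ref{thm:path-stronger}.

We show by induction on $j\ge0$ that if every vertex of a set $A\subseteq V(G)$ is at distance at most $j$ from $V(G)\setminus A$, then
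\[
\td(G[A])\le|N_G(A)|\sum_{i=1}^{j}d^i.
\]
If $j=0$, then $A=\emptyset$.
Suppose that $j\ge1$.
Let $k:=|N_G(A)|$, and let $S$ be the set of vertices of $A$ with a neighbour outside $A$.
The set $S$ is covered by the neighbourhoods of $k$ vertices outside $A$, so $\td(G[A],S)\le kd$ by Observation~\ref{obs:basic}.
Let $F$ be an elimination forest of $(G[A],S)$ of vertex-height at most $kd$.

A component $C$ of $G[A]-V(F)$ avoids $S$, so it has no neighbour outside $A$, and thus $|N_G(C)|\le kd$.
Every vertex of $C$ is at distance at most $j-1$ from $S$.
By induction, $\td(C)\le kd\sum_{i=1}^{j-1}d^i$.
Completing $F$ gives the displayed inequality.

Finally, let $u$ be a vertex at distance at most $r$ from all vertices.
Apply the inequality with $A=V(G)\setminus\{u\}$ and $j=r$, and use $\td(G)\le1+\td(G-u)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tw}]
We use induction on $|V(G)|$.
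If $|V(G)|\le2$, one bag suffices.
If $G$ is disconnected, we join decompositions of its components arbitrarily.
If $G$ is $2$-connected, then $\tw(G,S)\le\td(G,S)-1\le\ell-2$ by Theorem~\ref{thm:cycle}.

Otherwise, $G=G_1\cup G_2$ for two smaller connected graphs sharing exactly one vertex $c$.
If $G_2-c$ avoids $S$, then every tree decomposition of $(G_1,S)$ is also one of $(G,S)$, and we are done by induction.
By symmetry, we may assume that both $G_1-c$ and $G_2-c$ meet $S$.

For $i\in\{1,2\}$, the graph $G_i$ has no $(S\cup\{c\})$-rooted model of $C_\ell$.
Indeed, adding $G_{3-i}$ to the branch set containing $c$, if there is one, would make such a model $S$-rooted in $G$.
By induction, $(G_i,S\cup\{c\})$ has a tree decomposition of width at most $\ell-2$.
Join the two decompositions by an edge between two nodes whose bags contain $c$.
\end{proof}

\section{Focused treedepth}\label{sec:td}

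Let $G$ be a graph and let $S\subseteq V(G)$.
Let $\sigma=(w_1,\dots,w_m)$ be a possibly empty sequence of distinct vertices of $G$, and let $W:=\{w_1,\dots,w_m\}$.
For $i\in\{0,\dots,m\}$, let
\[
\rho_i(G,S,\sigma):=\lambda_{G-\{w_1,\dots,w_i\}}\bigl(\{w_{i+1},\dots,w_m\},S\bigr).
\]
These numbers are non-increasing in $i$, and $\rho_0(G,S,\sigma)=\lambda_G(W,S)$.
The \defin{level} of a component $D$ of $G-W$ is the largest $i$ with $w_i\in N_G(D)$, or $0$ if $N_G(D)=\emptyset$.
We call $\sigma$ a \defin{backbone} of $(G,S)$ if, for every $i\in\{0,\dots,m\}$,
\[
\td(D,S)\le\rho_i(G,S,\sigma)\qquad\text{for every component $D$ of $G-W$ of level $i$.}
\]
Consecutive vertices of a backbone need not be adjacent.
All our upper bounds rest on the following lemma.

\begin{lem}\label{lem:main}
If $(G,S)$ has a backbone with vertex set $W$, then $\td(G,S)\le\lambda_G(W,S)$.
\end{lem}

We first use Lemma~\ref{lem:main} to obtain two rules for building backbones, and deduce Theorem~\ref{thm:formula}.

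\begin{lem}\label{lem:rules}
Let $G$ be a graph and let $S\subseteq V(G)$.
\begin{enumerate}[nosep,label=\rm(\roman*)]
\item If $v\in V(G)$ and $\sigma$ is a backbone of $(G-v,S)$, then the sequence $v\sigma$, formed by $v$ followed by $\sigma$, is a backbone of $(G,S)$.
\item If $G$ is the disjoint union of $G_1$ and $G_2$, and $\td(G_1,S)\ge\td(G_2,S)$, then every backbone $\sigma$ of $(G_1,S)$ is a backbone of $(G,S)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the components to be considered are the same for both sequences.
A component of level $i$ for $\sigma$ has some level $j\le i+1$ for $v\sigma$, and
\[
\rho_j(G,S,v\sigma)\ge\rho_{i+1}(G,S,v\sigma)=\rho_i(G-v,S,\sigma).
\]

In (ii), nothing changes for the components inside $G_1$.
A component $D$ of $G_2$ has level $0$, and $\td(D,S)\le\td(G_1,S)\le\rho_0(G,S,\sigma)$ by Lemma~\ref{lem:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
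Let $F$ be an elimination forest of $G$.
We show by induction on $|V(G)|$ that some root-to-leaf path of $F$ is a backbone of $(G,S)$.
This is clear if $|V(G)|=1$.
If $F$ has several trees, choose the tree $T$ that maximizes $\td(G[V(T)],S)$, and apply induction and Lemma~\ref{lem:rules}(ii).
If $F$ is a single tree with root $v$, apply induction to $G-v$ and $F-v$, and then Lemma~\ref{lem:rules}(i).
By Lemma~\ref{lem:main}, some root-to-leaf path $R$ of $F$ therefore satisfies $\td(G,S)\le\lambda_G(V(R),S)$.

Conversely, let $F'$ be an elimination forest of $(G,S)$ of vertex-height $\td(G,S)$, and complete it to an elimination forest $F$ of $G$.
Let $R$ be a root-to-leaf path of $F$ and let $Z:=V(R)\cap V(F')$.
The vertices of $R$ outside $Z$, if any, lie in one component $C$ of $G-V(F')$.
This component avoids $S$ and satisfies $N_G(C)\subseteq Z$.
Thus $Z$ meets every $V(R)$--$S$ path, and $\lambda_G(V(R),S)\le|Z|\le\td(G,S)$.
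\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\sigma=(w_1,\dots,w_m)$ be the backbone.
By Menger's theorem, there is a set $Z$ of $\lambda_G(W,S)$ vertices that meets every path between $W$ and $S$.
In particular, $W\cap S\subseteq Z$.

For $i\in\{0,\dots,m\}$, let $M_i$ consist of the vertices in the components of $G-W$ of level $i$, together with $w_i$ if $i\ge1$.
These sets partition $V(G)$.
For $i\in\{0,\dots,m+1\}$, let
\[
A_i:=M_i\cup\dots\cup M_m\qquad\text{and}\qquad G_i:=G-(Z\setminus A_i).
\]
Thus $A_0=V(G)$, $G_0=G$, and $A_{m+1}=\emptyset$.

Let $i\in\{0,\dots,m\}$.
A path in $G-\{w_1,\dots,w_i\}$ that starts in $\{w_{i+1},\dots,w_m\}$ cannot enter a component of level at most $i$, so it stays in $A_{i+1}$.
If it ends in $S$, then it meets $Z$.
Hence
\begin{equation}\label{eq:rho}
\rho_i(G,S,\sigma)\le|Z\cap A_{i+1}|.
\end{equation}

We prove by downward induction on $i\in\{0,\dots,m+1\}$ that
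\begin{equation}\label{eq:invariant}
\td(G_i,S\cap A_i)\le|Z\cap A_i|.
\end{equation}
The case $i=0$ is the lemma.
For $i=m+1$, both sides are $0$.
Let $i\le m$ and assume that \eqref{eq:invariant} holds for $i+1$.

\begin{clm}\label{clm:component}
Every component $K$ of $G_{i+1}$ satisfies $\td(K,S\cap A_i)\le|Z\cap A_{i+1}|$.
\end{clm}

\begin{clmproof}
If $K$ avoids $S\cap M_i$, then $\td(K,S\cap A_i)=\td(K,S\cap A_{i+1})$, and the inductive hypothesis applies.

Suppose that $K$ contains a vertex $s\in S\cap M_i$.
Since $G_{i+1}$ has no vertex of $Z\cap M_i$, we have $s\notin Z$, and so $s\notin W$.
Thus $s$ lies in a component $D$ of $G-W$ of level $i$.

We show that $K\subseteq D$.
If not, then $K$ contains a path $Q$ that starts at $s$, ends in $N_G(D)\subseteq\{w_1,\dots,w_i\}$, and has all its other vertices in $D$.
The path $Q$ avoids $A_{i+1}$.
It also avoids $Z\setminus A_{i+1}$, because it lies in $G_{i+1}$.
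So $Q$ is a path between $S$ and $W$ that avoids $Z$, a contradiction.

The definition of a backbone and \eqref{eq:rho} now give
\[
\td(K,S\cap A_i)\le\td(D,S)\le\rho_i(G,S,\sigma)\le|Z\cap A_{i+1}|.\qedhere
\]
\end{clmproof}

Since $G_{i+1}=G_i-(Z\cap M_i)$, Claim~\ref{clm:component} yields
\[
\td(G_i,S\cap A_i)\le|Z\cap M_i|+\td(G_{i+1},S\cap A_i)\le|Z\cap M_i|+|Z\cap A_{i+1}|=|Z\cap A_i|.
\]
This proves \eqref{eq:invariant}.
\end{proof}

\section{Excluding a rooted path}\label{sec:path}

The path in Theorem~\ref{thm:path-stronger} is obtained by always stepping into a remaining component of largest focused treedepth.

\begin{proof}[Proof of Theorem~\ref{thm:path-stronger}]
By Lemma~\ref{lem:main}, it suffices to find a path starting at $a$ that is a backbone of $(G,S)$.
We use induction on $|V(G)|$.
If $V(G)=\{a\}$, take the one-vertex path.
Otherwise, let $C$ be a component of $G-a$ that maximizes $\td(C,S)$, and let $a'$ be a neighbour of $a$ in $C$.
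By induction, some path $P'$ of $C$ starting at $a'$ is a backbone of $(C,S)$.
By Lemma~\ref{lem:rules}(ii), it is a backbone of $(G-a,S)$.
By Lemma~\ref{lem:rules}(i), the path $aP'$ is a backbone of $(G,S)$.
\end{proof}

\section{Excluding a rooted cycle}\label{sec:cycle}

We construct the path in Theorem~\ref{thm:cycle-stronger} with the recursion over blocks of Bria\'nski et al.~\cite[Lemmas~3 and~4]{circumference}.
Their proof adds up the lengths of paths in consecutive blocks.
Numbers of disjoint paths to $S$ do not add up in this way, so we show instead that the vertices of the resulting path can be ordered into a backbone.

\begin{lem}\label{lem:blocks}
Let $G$ be a connected graph, let $a\in V(G)$, and let $S,Y\subseteq V(G)$ be such that
\begin{enumerate}[nosep,label=\rm(\alph*)]
\item $Y\ne\emptyset$;
\item for each $z\in V(G)$, every component of $G-z$ contains $a$ or meets $Y$.
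\end{enumerate}
Then $G$ has a path $P$ that starts at $a$ and ends in $Y$ such that some ordering of $V(P)\setminus\{a\}$ is a backbone of $(G-a,S)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:cycle-stronger}]
Since $G$ is $2$-connected, the set $Y:=\{b\}$ satisfies (a) and (b).
Let $P$ be the path from Lemma~\ref{lem:blocks}.
By Lemma~\ref{lem:rules}(i), some ordering of $V(P)$ is a backbone of $(G,S)$.
Now apply Lemma~\ref{lem:main}.
\end{proof}

The proof of Lemma~\ref{lem:blocks} uses part (i) of the next lemma, which is a focused version of an inequality in~\cite[proof of Lemma~3]{circumference}.
Part (ii) is used in Section~\ref{sec:connected}.

\begin{lem}\label{lem:hanging}
Let $B$ be a graph, and let $(G_v:v\in V(B))$ be pairwise disjoint connected graphs with $V(G_v)\cap V(B)=\{v\}$.
Let $G:=B\cup\bigcup_{v\in V(B)}G_v$, let $S\subseteq V(G)$, and let $S^*$ be the set of all $v\in V(B)$ such that $G_v$ meets $S$.
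\begin{enumerate}[nosep,label=\rm(\roman*)]
\item If $d\ge0$ and $\td(G_v-v,S)\le d$ for all $v\in V(B)$, then $\td(G,S)\le\td(B,S^*)+d$.
\item If each $G_v$ contains at most one vertex of $S$, then $\td(G,S)\le\td(B,S^*)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|V(B)|$.
If $S^*=\emptyset$, then $S=\emptyset$.
If $B$ is disconnected, we treat its components separately.
Otherwise, choose $v\in V(B)$ with $\td(B-v,S^*)=\td(B,S^*)-1$.
The graph $G-v$ is the disjoint union of $G_v-v$ and $G':=G-V(G_v)$, so
\[
\td(G,S)\le1+\max\{\td(G_v-v,S),\td(G',S)\}.
\]
Induction applies to $B-v$ and $G'$.
In (i), both terms of the maximum are therefore at most $\td(B-v,S^*)+d$, as required.

In (ii), if $|S^*|=1$, then $|S|=1$ and both sides of the inequality equal $1$.
Otherwise $B-v$ meets $S^*$, so $\td(G_v-v,S)\le1\le\td(B-v,S^*)$.
Also $\td(G',S)\le\td(B-v,S^*)$ by induction, and (ii) follows.
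\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
We use induction on $|V(G)|$.
If $V(G)=\{a\}$, then $a\in Y$ and the one-vertex path works, since the empty sequence is a backbone of the null graph.
Assume that $|V(G)|\ge2$.

Suppose first that $G-a$ is disconnected.
Let $C$ be a component of $G-a$ that maximizes $\td(C,S)$.
Conditions (a) and (b) hold for $G[V(C)\cup\{a\}]$, $a$, and $Y\cap V(C)$.
Induction and Lemma~\ref{lem:rules}(ii) then give the required path.

We may thus assume that $G-a$ is connected.
Then $a$ lies in a unique block $B$ of $G$, and $B$ is $2$-connected or a single edge.
For $v\in V(B)$, let $G_v$ be the component of $G-E(B)$ that contains $v$.
These graphs are pairwise disjoint, their union with $B$ is $G$, and $V(G_a)=\{a\}$.
Let $S^*$ be the set of all $v\in V(B)$ such that $G_v$ meets $S$.

We choose a vertex $c\in V(B)\setminus\{a\}$.
If $G=B$, let $c$ be any vertex of $Y\setminus\{a\}$; one exists by (b) with $z=a$.
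If $G\ne B$, let $c$ maximize $\td(G_c-c,S)$ subject to $|V(G_c)|\ge2$.
Let $d:=\td(G_c-c,S)$.
In both cases,
\begin{equation}\label{eq:d}
\td(G_v-v,S)\le d\qquad\text{for all }v\in V(B).
\end{equation}

We apply induction twice.
First, $B-a$ is connected and $N_B(a)\ne\emptyset$.
For each $z\in V(B-a)$, the graph $B-z$ is connected, so every component of $B-\{a,z\}$ meets $N_B(a)$.
By induction, $B-a$ has a path $P_1$ that starts at $c$ and ends in $N_B(a)$, and an ordering $\sigma_1$ of $W_1:=V(P_1)\setminus\{c\}$ that is a backbone of $(B',S^*)$, where $B':=B-\{a,c\}$.

Second, for each $z\in V(G_c)$, a component of $G_c-z$ that avoids $c$ is a component of $G-z$ that avoids $a$, so it meets $Y$.
It follows that $G_c$ meets $Y$ if $|V(G_c)|\ge2$; otherwise $c\in Y$ by the choice of $c$.
By induction, $G_c$ has a path $P_2$ that starts at $c$ and ends in $Y$, and an ordering $\sigma_2$ of $W_2:=V(P_2)\setminus\{c\}$ that is a backbone of $(G_c-c,S)$.

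Let $P$ be the path that starts at $a$, follows $P_1$ backwards to $c$, and then follows $P_2$.
It ends in $Y$, and $V(P)\setminus\{a\}=\{c\}\cup W_1\cup W_2$.
Let $G':=G-\{a,c\}$, and let $\sigma$ be the sequence $\sigma_1$ followed by $\sigma_2$.

\begin{clm}\label{clm:concatenate}
The sequence $\sigma$ is a backbone of $(G',S)$.
\end{clm}

\begin{clmproof}
The graph $G'$ is the disjoint union of
\[
J_1:=B'\cup\bigcup_{v\in V(B')}G_v\qquad\text{and}\qquad J_2:=G_c-c.
\]
Let $D$ be a component of $G'-(W_1\cup W_2)$, and let $i$ be its level for $\sigma$ in $G'$.

Suppose that $D\subseteq J_2$, and let $j$ be its level for $\sigma_2$ in $J_2$.
Either $i=j=0$ or $i=|W_1|+j$.
In both cases,
\[
\td(D,S)\le\rho_j(J_2,S,\sigma_2)\le\rho_i(G',S,\sigma).
\]

Now suppose that $D\subseteq J_1$, so that $i\le|W_1|$.
Take $\rho_i(B',S^*,\sigma_1)$ disjoint paths in $B'$ as in the definition of this number.
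Each ends at a vertex $v\in S^*$, and we extend it inside $G_v$ to a vertex of $S$.
The extended paths are disjoint, lie in $J_1$, and avoid the first $i$ vertices of $\sigma$.
By Lemma~\ref{lem:main} applied to $\sigma_2$, there are also $d$ disjoint $W_2$--$S$ paths in $J_2$.
Hence
\begin{equation}\label{eq:sum}
\rho_i(G',S,\sigma)\ge\rho_i(B',S^*,\sigma_1)+d.
\end{equation}

If $D$ avoids $V(B')$, then $D\subseteq G_v-v$ for some $v$, and $\td(D,S)\le d$ by \eqref{eq:d}.
Otherwise, $D=D^*\cup\bigcup_{v\in V(D^*)}G_v$ for a component $D^*$ of $B'-W_1$.
Since $N_{B'}(D^*)=N_{G'}(D)$, the level of $D^*$ for $\sigma_1$ is $i$.
By \eqref{eq:d} and Lemma~\ref{lem:hanging}(i),
\[
\td(D,S)\le\td(D^*,S^*)+d\le\rho_i(B',S^*,\sigma_1)+d.
\]
In both cases, \eqref{eq:sum} gives $\td(D,S)\le\rho_i(G',S,\sigma)$.
\end{clmproof}

By Claim~\ref{clm:concatenate} and Lemma~\ref{lem:rules}(i), the ordering $c\sigma$ of $V(P)\setminus\{a\}$ is a backbone of $(G-a,S)$.
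\end{proof}

\section{Excluding a rooted path in connected graphs}\label{sec:connected}

In a connected graph, any non-empty family of disjoint connected subgraphs can be enlarged, one vertex at a time, until it covers all vertices.
In particular, a connected graph with at least $k\ge1$ vertices of $S$ can be partitioned into $k$ connected parts that all meet $S$.
We refer to this as \defin{splitting} the graph into $k$ parts.

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Let $G$ be connected, with $|S|\ge\ell$ and $\td(G,S)\ge\ell-1$.
We show by induction on $|V(G)|$ that $G$ has an $S$-rooted model of $P_\ell$.
If $\ell\le3$, split $G$ into $\ell$ parts.
This gives the model, since every connected graph on at most three vertices has a spanning path.
Assume that $\ell\ge4$.

Suppose that $G$ is $2$-connected.
By Theorem~\ref{thm:cycle}, it has an $S$-rooted model of $C_{\ell-1}$, with branch sets $X_1,\dots,X_{\ell-1}$ in cyclic order.
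We may assume that they cover $V(G)$.
Since $|S|\ge\ell$, we may also assume that $X_1$ contains two vertices of $S$.
Split $X_1$ into two parts $X'$ and $X''$, named so that $X''$ is adjacent to $X_2$.
Then $X',X'',X_2,\dots,X_{\ell-1}$ is the required model.

Otherwise, $G$ has a cutvertex $v$.
Let $C$ be a component of $G-v$ with $\td(C,S)=\td(G-v,S)\ge\ell-2$.
The graph $R:=G-V(C)$ is connected, contains $v$, and has at least two vertices.

Suppose that $R$ contains at least two vertices of $S$.
By Theorem~\ref{thm:path-stronger} and Observation~\ref{obs:model}, $C$ has an $S$-rooted model of $P_{\ell-2}$ whose first branch set contains a neighbour of $v$.
Splitting $R$ into two parts extends it to an $S$-rooted model of $P_\ell$.

Finally, suppose that $R$ contains at most one vertex of $S$.
Apply Lemma~\ref{lem:hanging}(ii) with $B:=G[V(C)\cup\{v\}]$, with $G_v:=R$, and with $G_u$ the single vertex $u$ for each $u\in V(C)$.
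We obtain $\td(B,S^*)\ge\ell-1$, and $|S^*|=|S|\ge\ell$.
By induction, $B$ has an $S^*$-rooted model of $P_\ell$.
Adding $R$ to the branch set containing $v$, if there is one, gives an $S$-rooted model in $G$.
\end{proof}

\section{Lower bounds}\label{sec:lower-bounds}

The graph $G=K_{\ell-1}$ with $S=V(G)$ has $\td(G,S)=\ell-1$ and has no model of any $\ell$-vertex graph.
So Theorem~\ref{thm:path} and Corollary~\ref{cor:tw} are tight for every admissible $\ell$, and Theorem~\ref{thm:cycle} is tight for $\ell\ge4$.
For Theorem~\ref{thm:cycle} with $\ell=3$, take a triangle with two of its vertices in $S$.

The hypotheses of Theorem~\ref{thm:connected} can hold only if $\ell\ge4$.
In that case, let $G$ be obtained from $K_{\ell-2}$ by attaching at least two leaves to one vertex, and let $S=V(G)$.
Then $|S|\ge\ell$, every path of $G$ has at most $\ell-1$ vertices, and $\td(G,S)\ge\ell-2$.
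So Theorem~\ref{thm:connected} is tight for every value of $|S|\ge\ell$.

For $r=1$, the graph $K_\ell$ attains the bound in Corollary~\ref{cor:radius}.
For larger $r$, we place a standard random expander on the leaves of a tree.

\begin{lem}\label{lem:lb}
Let $0<\varepsilon<1/2$, and let $r\ge2$ and $\ell\ge2+3/\varepsilon^2$ be integers.
There is a connected graph $G$ of radius at most $r$ that contains no subdivision of $H_\ell$ and satisfies
\[
\td(G)\ge(1-2\varepsilon)(\ell-1)(\ell-2)^{r-1}-1.
\]
\end{lem}

\begin{proof}
Let $T$ be the rooted tree in which the root has $\ell-1$ children, every other non-leaf vertex has $\ell-2$ children, and all leaves are at distance $r$ from the root.
The number of leaves is $n:=(\ell-1)(\ell-2)^{r-1}$, which is even.
Let $J$ be the union of $\ell-2$ independent, uniformly random perfect matchings on the leaves, and let $G:=T\cup J$.
Then $G$ has radius at most $r$.
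Its maximum degree is at most $\ell-1$, so it contains no subdivision of $H_\ell$.

Fix disjoint sets $X$ and $Y$ of at least $\varepsilon n$ leaves each.
In one matching, reveal the partners of the still unmatched vertices of $X$ one at a time.
This takes at least $\varepsilon n/2$ steps.
As long as no partner lies in $Y$, the next one does with probability at least $\varepsilon$.
So the probability that $J$ has no edge between $X$ and $Y$ is at most $e^{-(\ell-2)\varepsilon^2n/2}<3^{-n}$.
There are at most $3^n$ such pairs $(X,Y)$, so we can fix $J$ with an edge between the two sets of every pair.

Let $F$ be an elimination forest of $J$ of vertex-height $t:=\td(J)$, and list its vertices in a depth-first preorder.
Let $Y$ be the set of the last $\lceil\varepsilon n\rceil$ vertices, and let $y$ be the first of them.
A vertex outside $Y$ with a neighbour in $Y$ is an ancestor of that neighbour, and hence of $y$.
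Thus at least $n-\lceil\varepsilon n\rceil-t$ vertices outside $Y$ have no neighbour in $Y$.
By the choice of $J$, this number is less than $\varepsilon n$.
Therefore $\td(G)\ge t\ge(1-2\varepsilon)n-1$.
\end{proof}

\end{document}
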